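\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ein}{\operatorname{Ein}}

\begin{document}
\title{Exact Limit Laws for Random Vandermonde Matrices\\ with Entries off the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic spectrum of random Vandermonde matrices is determined for independent nodes with an arbitrary density in the complex plane. The matrices are normalized so that their columns are isotropic unit vectors. This is always possible, and it is a scaling of rows and columns when the density is radial. The limit law then depends neither on the density nor on the normalization chosen, and it is given by one identity: the asymptotic log determinant is minus the logarithm of the expected inverse determinant of an explicit random matrix of fixed size. The identity allows arbitrary powers and multi-antenna signatures. It yields a closed formula for the eigenvalue distribution, counterparts of the $R$- and $S$-transforms, and exact deconvolution. It also gives the full limit distribution of the SINR of the linear MMSE receiver. In the scalar case the limit law is the density of states computed by Br\'ezin, Gross and Itzykson for the lowest Landau level. Applications to capacity, outage and signal reconstruction are given.
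\end{abstract}

\section{Introduction}

Vandermonde matrices describe sums of exponentials, and so they occur in array processing, multipath channel models, irregular sampling and polynomial regression. When the nodes are random and the dimensions are large, the performance of such systems is governed by the limit eigenvalue distribution of a Gram matrix.

For i.i.d.\ nodes on the unit circle, Ryan and Debbah \cite{RD,RD2} expressed the limit moments as sums over partitions, weighted by volumes of polytopes. Tucci and Whiting \cite{TW,TW2} proved that a limit law exists and bounded the extreme eigenvalues. For nodes inside the disc there are deterministic bounds under separation conditions \cite{AB}. Among the problems raised in \cite{RD} are these three:
\begin{enumerate}
\item to find an explicit expression for the limit eigenvalue distribution;
\item to develop counterparts of the Stieltjes, $R$- and $S$-transforms of free probability, with cumulants and an algorithm for deconvolution;
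\item to describe the asymptotics when the nodes leave the unit circle.
\end{enumerate}
This paper treats the third problem for every node distribution with a density, and solves the first two for all these matrices. It does not give a formula for nodes on the unit circle itself.

Off the circle, the highest or lowest powers of a node dominate its column, so a normalization is needed. Let $z_1,\dots,z_L$ be i.i.d.\ with a law $\nu$ on $\C$, let $v(z)=(1,z,\dots,z^{N-1})^T$, and let ${\bf A}_N$ be a non-random invertible $N\times N$ matrix. We study
\begin{equation}\label{model}
{\bf V}=\big(u(z_1)\ \cdots\ u(z_L)\big),\qquad u(z)=\frac{{\bf A}_Nv(z)}{\|{\bf A}_Nv(z)\|},\qquad \frac LN\to c\in(0,\infty).
\end{equation}
We ask that $\E[{\bf V}{\bf V}^H]$ be close to a multiple of the identity. For uniform phases on the circle this holds with ${\bf A}_N={\bf I}_N$, and (\ref{model}) is then the matrix of \cite{RD}.

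Suppose instead that $\nu$ has a density in the plane, and let ${\bf D}$ be a diagonal matrix of powers. We show that, almost surely,
\begin{equation}\label{intro}
\frac1N\log\det\big({\bf I}_N+s{\bf V}{\bf D}{\bf V}^H\big)\longrightarrow-\log\E\,\frac1{1+sX},\qquad X=\sum_{i\ge1}e^{-T_i}\tilde d_i .
\end{equation}
Here the $T_i$ form a Poisson process of rate $c$, and the $\tilde d_i$ are independent samples from the power distribution. No smoothness, boundedness or symmetry of the density is assumed. Adding or multiplying two independent Gram matrices corresponds to adding or multiplying two independent variables $X$. The SINR of the MMSE receiver converges in law to the size-biased version of $s/(1+sX)$.

The proof has two parts. The first is a rigidity theorem: isotropy alone forces the inner products of nearby columns to be asymptotically Gaussian. The second sums the moment expansion exactly by counting Euler circuits. This counting goes back to Wegner \cite{Weg}, and the scalar limit law is that of Br\'ezin, Gross and Itzykson \cite{BGI}. Section~\ref{sec:disc} separates what is due to them from what is new.

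Section~\ref{sec:back} collects definitions and classical tools. Section~\ref{sec:main} states the results, Section~\ref{sec:disc} compares them with earlier work, and Section~\ref{sec:app} gives applications. The proofs are in the appendices.

\section{Background essentials}\label{sec:back}

We write $\Tr$ for the trace, $\tr_N=N^{-1}\Tr$, $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_p$ for the Schatten norms. Area measure on $\C$ is $dA$. Throughout, $d\nu=f\,dA$ for an arbitrary probability density $f$. Put
\[
K(z,w)=u(z)^Hu(w),\qquad {\bf S}_N=N\int u(z)u(z)^H\,d\nu(z).
\]
Then $\tr_N{\bf S}_N=1$, and
\begin{equation}\label{frame}
N\iint|K(z,w)|^2\,d\nu(z)\,d\nu(w)=\tr_N({\bf S}_N^2)\ge1 .
\end{equation}

\begin{definition}
The sequence ${\bf A}_N$ is an \emph{isotropic normalization} for $\nu$ if $\sup_N\|{\bf S}_N\|<\infty$ and $\tr_N({\bf S}_N^2)\to1$.
\end{definition}

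\begin{proposition}\label{prop:exist}
For every $f$ and $N$ there is an ${\bf A}_N$ with ${\bf S}_N={\bf I}_N$. It can be taken diagonal if $f$ is radial. The following normalizations, indexed by $0\le k<N$, are also isotropic:
\begin{enumerate}
\item $z$ uniform on the unit disc, and ${\bf A}_N={\rm diag}(\sqrt{N^k/k!})$;
\item $z=e^{t+i\omega}$ with $(t,\omega)$ uniform on $[0,1]\times[0,2\pi)$, and ${\bf A}_N={\rm diag}(e^{-k^2/(2N)})$.
\end{enumerate}
\end{proposition}

The existence statement is known in other language \cite{Tyler,Forster,Don}. A proof is included in Appendix~\ref{app:exist}. In the second example $u(z)$ is proportional to $(e^{-(k-Nt)^2/(2N)}e^{ik\omega})_k$, a Gaussian pulse with random delay and random frequency.

Moments will be indexed by graphs. A directed multigraph $\Gamma$ on $\{1,\dots,m\}$, with loops allowed, is a matrix $(n_{ij})$ of edge multiplicities. It is \emph{balanced} if $\sum_jn_{ij}=\sum_jn_{ji}=:e_i$ for all $i$.

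\begin{definition}
Let ${\cal P}(n)$ be the set of partitions of $\{1,\dots,n\}$. For $\rho\in{\cal P}(n)$, the graph $\Gamma_\rho$ has the $|\rho|$ blocks as vertices. For each $k$ it has an edge from the block of $k$ to the block of $k+1$, counted modulo $n$. For a connected balanced graph, $\tau(\Gamma)$ is the number of spanning trees directed towards a fixed vertex.
\end{definition}

We use the following classical facts. For the first two see \cite[Sec.~5.6]{Stan}, and for the third see \cite{Mac}.
\begin{itemize}
\item \emph{Matrix-tree theorem.} Let $\Lambda={\rm diag}(e_i)-(n_{ij})$. Deleting the first row and column of $\Lambda$ leaves a matrix with determinant $\tau(\Gamma)$.
\item \emph{BEST theorem.} A connected balanced graph with distinguishable edges has $\tau(\Gamma)\prod_i(e_i-1)!$ Euler circuits, up to cyclic rotation.
\item \emph{MacMahon's master theorem.} As formal power series in the entries of a square matrix ${\bf C}$,
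\begin{equation}\label{macmahon}
\frac1{\det({\bf I}-{\bf C})}=\sum_{(n_{ij})\ {\rm balanced}}\ \prod_ie_i!\ \prod_{i,j}\frac{C_{ij}^{n_{ij}}}{n_{ij}!}.
\end{equation}
\item \emph{Carleman's criterion.} A measure on $[0,\infty)$ whose $n$th moment is at most $C^n(2n)!$ for all $n\geq1$ is determined, among measures on $[0,\infty)$, by its mass and moments.
\end{itemize}

\begin{definition}
Let $\mu$ be a probability measure on $[0,\infty)$ with $\int\log(1+\lambda)\,d\mu<\infty$. Its \emph{Markov--Krein transform} $\hat\mu$ is the probability measure on $[0,\infty)$ with
\begin{equation}\label{MK}
\int\frac{d\hat\mu(x)}{1+sx}=\exp\Big(-\int\log(1+s\lambda)\,d\mu(\lambda)\Big),\qquad s>0 .
\end{equation}
\end{definition}

Such a measure exists and is unique, and it determines $\mu$ \cite{CR,Kerov}.

\section{Statement of main results}\label{sec:main}

From now on ${\bf A}_N$ is any isotropic normalization for $\nu$. Fix $q\ge1$, and attach to the $j$th column a non-random vector $h_j\in\C^q$, which may depend on $N$. We assume that the empirical distribution of $h_1,\dots,h_L$ converges weakly to the law of a random vector $h$, and that
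\begin{equation}\label{logmom}
\frac1L\sum_{j=1}^L\log(1+\|h_j\|^2)\longrightarrow\E\log(1+\|h\|^2)<\infty .
\end{equation}
By conditioning, this covers i.i.d.\ vectors that are independent of the nodes and have a finite logarithmic moment. Define
\begin{equation}\label{HX}
{\bf H}_N=\sum_{j=1}^L h_jh_j^H\otimes u(z_j)u(z_j)^H,\qquad {\bf X}=\sum_{i\ge1}e^{-T_i}\,\tilde h_i\tilde h_i^H .
\end{equation}
Here $T_1<T_2<\cdots$ is a Poisson process of rate $c$ on $(0,\infty)$, and the $\tilde h_i$ are independent copies of $h$, independent of the $T_i$. The matrix ${\bf H}_N$ is $qN\times qN$, while ${\bf X}$ is $q\times q$. Let $\mu_N$ put mass $1/N$ at each eigenvalue of ${\bf H}_N$.

\begin{theorem}\label{thm:main}
Almost surely, $\mu_N$ converges weakly to the unique measure $\mu$ of mass $q$ on $[0,\infty)$ such that
\begin{equation}\label{master}
\exp\Big(-\int\log(1+s\lambda)\,d\mu(\lambda)\Big)=\E\,\frac1{\det({\bf I}_q+s{\bf X})},\qquad s\in\C\setminus(-\infty,0].
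\end{equation}
In particular $\mu$ depends neither on $f$ nor on ${\bf A}_N$. For each $s>0$, almost surely and in mean,
\begin{equation}\label{cap}
\frac1N\log\det({\bf I}_{qN}+s{\bf H}_N)\longrightarrow-\log\E\,\frac1{\det({\bf I}_q+s{\bf X})} .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:main}.

\subsection{The eigenvalue distribution, the $R$-transform and deconvolution}

When $q=1$ we have ${\bf H}_N={\bf V}{\bf D}{\bf V}^H$ with ${\bf D}={\rm diag}(|h_j|^2)$. Write $d=|h|^2$, and write $X$ for ${\bf X}$. Theorem~\ref{thm:main} then says that $\hat\mu$ is the law of $X$. Define
\[
{\cal R}_\mu(\theta)=-\theta\,\frac{d}{d\theta}\log\int e^{-\theta x}\,d\hat\mu(x),\qquad\theta>0 .
\]

\begin{corollary}\label{cor:scalar}
Let $q=1$.
\begin{enumerate}
\item At every $\lambda$ that is not an atom of $\mu$, we have $\mu((\lambda,\infty))=-\pi^{-1}\lim_{\epsilon\downarrow0}\arg{\cal G}(\lambda+i\epsilon)$, where
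\begin{equation}\label{BGI}
{\cal G}(\zeta)=-i\int_0^\infty\exp\Big(i\zeta t-c\int_0^t\frac{1-\E e^{-ixd}}{x}\,dx\Big)dt .
\end{equation}
The Stieltjes transform $\int(\zeta-\lambda)^{-1}d\mu(\lambda)$ equals $-{\cal G}'(\zeta)/{\cal G}(\zeta)$.
\item The limit law $\mu'$ of ${\bf V}{\bf D}{\bf V}^H+\sigma^2{\bf I}_N$ satisfies
\begin{equation}\label{R}
{\cal R}_{\mu'}(\theta)=\sigma^2\theta+c\,\big(1-\E e^{-\theta d}\big).
\end{equation}
Hence ${\cal R}$ is additive over independent matrices of this form with the same $\nu$ and ${\bf A}_N$. If $d>0$ almost surely, then $\mu'$ determines $\sigma^2$, $c$ and the law of $d$.
\item Let $d$ be bounded, and put $d_n=c\,\E d^n$ and $m_n=\int\lambda^nd\mu$. Then, with $x_0=1$,
\begin{equation}\label{rec}
x_n=\sum_{k=1}^n\binom{n-1}{k-1}\frac{d_k}{k}\,x_{n-k},\qquad n\,x_n=\sum_{k=1}^nm_k\,x_{n-k}.
\end{equation}
\end{enumerate}
\end{corollary}

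The $d_n$ thus serve as cumulants. The recursions (\ref{rec}) convert $n$ cumulants into $n$ moments, or conversely, in $O(n^2)$ arithmetic operations. The proof is in Appendix~\ref{app:prod}.

\subsection{Products of independent Vandermonde matrices}

\begin{theorem}\label{thm:prod}
For $r=1,2$, let ${\bf H}^{(r)}={\bf V}_r{\bf D}_r{\bf V}_r^H$ be independent matrices as above, with the same $\nu$ and ${\bf A}_N$. Their ratios $c_r$ and power distributions may differ. Let $X_1,X_2$ be the corresponding variables (\ref{HX}), taken independent. Almost surely, the empirical eigenvalue distribution of ${\bf H}^{(1)}{\bf H}^{(2)}$ converges weakly to the measure whose Markov--Krein transform is the law of $X_1X_2$.
\end{theorem}

So ${\cal S}_\mu(t)=\int x^{it}d\hat\mu(x)$ is multiplicative, and it takes the place of the $S$-transform. The proof is in Appendix~\ref{app:prod}.

\subsection{The resolvent at a single column}

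\begin{theorem}\label{thm:sinr}
Fix $s>0$ and $h_0\in\C^q$. Let $z_0$ have law $\nu$ and be independent of the other nodes. Put
\[
g_N=(h_0\otimes u(z_0))^H({\bf I}_{qN}+s{\bf H}_N)^{-1}(h_0\otimes u(z_0)).
\]
For every continuous function $\varphi$,
\begin{equation}\label{tilt}
\E\,\varphi(g_N)\longrightarrow\frac{\E\big[\varphi\big(h_0^H({\bf I}_q+s{\bf X})^{-1}h_0\big)\det({\bf I}_q+s{\bf X})^{-1}\big]}{\E\big[\det({\bf I}_q+s{\bf X})^{-1}\big]} .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:sinr}.

\subsection{Inner products and mixed moments}

The results above rest on the next three statements. The first is the source of the universality.

\begin{theorem}\label{thm:local}
Fix $n\ge1$ and $R>0$. Write $w_k=z+\xi_k/\sqrt N$, with indices modulo $n$. Then
\begin{equation}\label{local}
\sup_{|\xi_1|,\dots,|\xi_n|\le R}\Big|\prod_{k=1}^nK(w_k,w_{k+1})-\exp\Big(\pi f(z)\sum_{k=1}^n(\bar\xi_k\xi_{k+1}-|\xi_k|^2)\Big)\Big|
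\end{equation}
tends to $0$ in probability when $z$ has law $\nu$.
\end{theorem}

\begin{theorem}\label{thm:mixed}
Let ${\bf D}_1,\dots,{\bf D}_n$ be non-random, uniformly bounded, complex diagonal $L\times L$ matrices. Assume that $D_W=\lim\tr_L\prod_{k\in W}{\bf D}_k$ exists for all $W\subset\{1,\dots,n\}$, and put $D_\rho=\prod_{W\in\rho}D_W$. Then
\begin{equation}\label{mixed}
\frac1N\,\E\Tr\big({\bf D}_1{\bf V}^H{\bf V}\cdots{\bf D}_n{\bf V}^H{\bf V}\big)\longrightarrow\sum_{\rho\in{\cal P}(n)}\frac{c^{|\rho|}D_\rho}{\tau(\Gamma_\rho)} .
\end{equation}
\end{theorem}

The expansion coefficients of \cite{RD}, which are volumes on the circle, therefore become reciprocals of numbers of spanning trees. This is what allows the series to be summed.

\begin{proposition}\label{prop:formal}
Let $(a_j,b_j)\in\C^q\times\C^q$ be non-random and uniformly bounded, with empirical distribution converging to the law of $(a,b)$. Put
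\[
{\bf B}_N=\sum_{j=1}^La_jb_j^H\otimes u(z_j)u(z_j)^H,\qquad{\bf Y}=\sum_{i\geq1}e^{-T_i}\tilde a_i\tilde b_i^H,
\]
where the $(\tilde a_i,\tilde b_i)$ are independent copies of $(a,b)$. Then $M_n=\lim N^{-1}\E\Tr{\bf B}_N^n$ exists. As formal power series in $t$,
\begin{equation}\label{formal}
\exp\Big(\sum_{n\ge1}\frac{M_n}nt^n\Big)=\E\,\frac1{\det({\bf I}_q-t{\bf Y})} .
\end{equation}
\end{proposition}

These statements are proved in Appendices~\ref{app:local}, \ref{app:mixed} and~\ref{app:formal}.

\section{Discussion}\label{sec:disc}

\subsection{The lowest Landau level}

The Gaussian kernel in (\ref{local}) is that of the lowest Landau level of an electron in a magnetic field. Wegner \cite{Weg} computed the density of states of this level in a Gaussian white noise potential. He noticed that a spanning tree determinant cancels against the number of Euler circuits, and Appendix~\ref{app:formal} uses his cancellation. Br\'ezin, Gross and Itzykson \cite{BGI} treated general white noise, including Poisson impurities, by supersymmetry. Formula (\ref{BGI}) is their formula, and they also described the singularities of its density. Mathematical treatments appear in \cite{KP,MP}, and particular models with several layers or with spin are solved in \cite{SR,spin}.

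The scalar formula is therefore not claimed as new. To our knowledge, the new results are these:
\begin{itemize}
\item the rigidity statement of Theorem~\ref{thm:local};
\item the resulting convergence of finite Vandermonde matrices for every node density;
\item the identity (\ref{master}) for arbitrary $q$ and arbitrary laws of $h$;
\item the product law of Theorem~\ref{thm:prod};
\item the distributional identity of Theorem~\ref{thm:sinr}.
\end{itemize}

Adding Markov--Krein transforms is the high temperature convolution of \cite{MePo,BCG}, at parameter $1$. By Corollary~\ref{cor:scalar}, independent Vandermonde Gram matrices realize this convolution.

\subsection{The role of isotropy}

Some normalization of the rows is necessary. If ${\bf A}_N={\bf I}_N$ and $|z|\ne1$, then $u(z)$ lies close to the span of a bounded number of the first or last coordinate vectors. All but $o(N)$ eigenvalues then tend to zero.

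Exactly isotropic normalizations are the $\nu$-balanced metrics of Donaldson \cite{Don}. Their convergence is studied in \cite{Keller} for smooth volume forms, and in \cite{BBGZ}, in the weak sense, for general measures. Gaussian scaling limits of Bergman kernels are known for a prescribed regular weight, see \cite{Berman}, and the normal families step of our proof is familiar from that setting. In Theorem~\ref{thm:local} no weight is prescribed, and the ${\bf A}_N$ for different $N$ need not be related. The proof shows that Jensen's formula gives a second derivation of the inequality in (\ref{frame}), and that only the Gaussian kernel attains equality.

\subsection{Comparison with the unit circle and with Gaussian matrices}

For $c=1$ and ${\bf D}={\bf I}_L$, the three ensembles below all have first moments $1,2,5$. The next ones are as follows.
\[
\begin{array}{l|ccc}
 & m_4 & m_5 & m_6\\ \hline
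\mbox{Gaussian entries} & 14 & 42 & 132\\
\mbox{nodes with a planar density} & 29/2 & 47 & 1999/12\\
\mbox{uniform nodes on the circle \cite{RD}} & 44/3 & 146/3 & 3571/20
\end{array}
\]
The first difference comes from the partition $\{\{1,3\},\{2,4\}\}$, whose weights in the three cases are $0$, $1/2$ and $2/3$. On the circle, the moments in \cite{RD} also depend on all the integrals of powers of the phase density. Under an isotropic normalization in the plane, no such dependence remains.

\section{Applications}\label{sec:app}

Put $\Ein(x)=\int_0^x(1-e^{-y})\,dy/y$, and let $\gamma$ be Euler's constant. Then $\Ein(x)-\log x$ decreases to $\gamma$. For $q=1$ and unit powers, $\E e^{-\theta X}=e^{-c\Ein(\theta)}$, so $X$ has the generalized Dickman distribution.

\subsection{Capacity of random access in time and frequency}

Suppose that $L$ users send Gaussian pulses with independent uniform delays and frequencies, as in Proposition~\ref{prop:exist}. The receiver has $q$ antennas, user $j$ has channel vector $h_j$, and the noise variance is $1/s$. The left side of (\ref{cap}) is the sum capacity per sample. For one antenna and equal powers, its limit is
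\[
C(s)=-\log\int_0^\infty e^{-\theta-c\Ein(s\theta)}\,d\theta .
\]
The behaviour of $\Ein$ at infinity gives, as $s\to\infty$,
\[
C(s)=o(1)+\begin{cases}
c\log s+c\gamma-\log\Gamma(1-c), & c<1,\\
\log s-\log\log s+\gamma, & c=1,\\
\log s-\log\int_0^\infty e^{-c\Ein(x)}dx, & c>1 .
\end{cases}
\]

\subsection{Outage of the MMSE receiver}

The quantity $sg_N$ is the SINR of an additional user at the output of the linear MMSE receiver. For signatures with i.i.d.\ entries the SINR converges to a constant \cite{TH}. Here it stays random. For $q=1$, $h_0=1$ and $\sigma^2=1/s$, Theorem~\ref{thm:sinr} gives the outage probability
\[
\lim_{N\to\infty}\mathbb P({\rm SINR}\le\beta)=\frac{\E\big[(\sigma^2+X)^{-1};\ \sigma^2+X\ge1/\beta\big]}{\E\big[(\sigma^2+X)^{-1}\big]}
\]
at every point of continuity.

\subsection{Signal reconstruction}

Suppose that a white vector ${\bf x}\in\C^N$ is estimated from the samples ${\bf V}^H{\bf x}+{\bf n}$, where the noise has variance $1/s$. This is regularized polynomial regression at random complex points, with the samples weighted as in \cite{NJZ}. The mean square error per coefficient is $\tr_N({\bf I}_N+s{\bf V}{\bf V}^H)^{-1}$. It converges almost surely to
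\[
1-sC'(s)=\frac1s\cdot\frac{\int_0^\infty x\,e^{-x/s-c\Ein(x)}dx}{\int_0^\infty e^{-x/s-c\Ein(x)}dx}.
\]
As $s\to\infty$ this tends to $\max(1-c,0)$. It is $O(1/s)$ if and only if $c>2$. Thus the error vanishes with the noise from one sample per coefficient onwards, but it is proportional to the noise variance only beyond two samples per coefficient.

\section{Conclusion and further directions}

For nodes with any planar density, isotropically normalized Vandermonde matrices have a universal and explicit asymptotic theory. It covers the eigenvalue distribution, sums, products of two factors, deconvolution, capacity and the SINR distribution.

An explicit density for nodes on the unit circle is not obtained. There the spanning tree factor does not cancel, and a different idea is needed. The present method also does not evaluate words in which the same Gram matrix enters in several different ways, nor the covariances of traces.

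\appendices

\section{The proof of Proposition~\ref{prop:exist}}\label{app:exist}

On matrices with $|\det{\bf A}|=1$, consider the continuous function
\[
J({\bf A})=\int\log\frac{\|{\bf A}v\|}{\|v\|}\,d\nu .
\]
For a unit vector $e$, the polynomial $e^Hv(z)$ has finitely many zeros. By compactness of the unit sphere there is a $\delta\in(0,1)$ such that, for every $e$, the set $\{|e^Hv|<\delta\|v\|\}$ has $\nu$-measure at most $1/(2N)$.

Let $e$ be a top right singular vector of ${\bf A}$. Outside this set, $\|{\bf A}v\|\ge\delta\|{\bf A}\|\|v\|$. Everywhere, $\|{\bf A}v\|\ge\|{\bf A}\|^{1-N}\|v\|$. Hence $J({\bf A})\ge\frac12\log\|{\bf A}\|+\log\delta$, and $J$ attains its minimum.

At a minimum, replace ${\bf A}$ by $e^{t{\bf M}}{\bf A}$ and differentiate at $t=0$. This gives $\Tr({\bf M}{\bf S}_N)=0$ for all traceless Hermitian ${\bf M}$, so ${\bf S}_N={\bf I}_N$. If $f$ is radial, minimize over diagonal matrices. Then ${\bf S}_N$ is diagonal by rotation invariance, and its diagonal entries are equal by the same variation.

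In the two examples ${\bf S}_N$ is diagonal, with respective entries
\[
\int_0^N\frac{x^k/k!}{\sum_{l<N}x^l/l!}\,dx\qquad\mbox{and}\qquad\int_0^N\frac{e^{-(k-x)^2/N}}{\sum_{l<N}e^{-(l-x)^2/N}}\,dx .
\]
Uniformly on $[0,N]$, the denominators lie between $\frac12-o(1)$ and $1+o(1)$ times $e^x$ and $\sqrt{\pi N}$, respectively. So the entries are bounded, and they are at least $1-o(1)$ for $\epsilon N\le k\le(1-\epsilon)N$. Their mean is $1$, and therefore $\tr_N({\bf S}_N^2)\to1$. \hfill$\blacksquare$

\section{The proof of Theorem~\ref{thm:local}}\label{app:local}

Call a compact set $\Sigma\subset\C$ \emph{regular} if the restriction of $f$ to $\Sigma$ is continuous and positive. Finite unions of regular sets are regular. By Lusin's theorem, there are regular sets with $\nu(\Sigma)$ arbitrarily close to $1$.

\subsection{Jensen's formula}

Let $a(z)={\bf A}_Nv(z)$, which never vanishes. The function $\Phi=\log\|a\|^2$ is smooth and subharmonic, and it equals $(N-1)\log|z|^2+O(1)$ at infinity. Hence
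\[
\sigma_N=\frac{\Delta\Phi\,dA}{4\pi N}
\]
is a positive measure of mass $(N-1)/N$. It suffices to prove the theorem along subsequences on which $\sigma_N$ converges vaguely to some $\sigma$. Note that $\sigma(\C)\le1$.

For $w=z+\xi/\sqrt N$, define the polynomial $p_z(\xi)=a(z)^Ha(w)$, and put
\[
\Delta_z(\xi)=-\log|K(z,w)|^2=\Phi(z)+\Phi(w)-\log|p_z(\xi)|^2 .
\]
Then $\Delta_z\ge0$ and $\Delta_z(0)=0$. By Jensen's formula, the mean of $\Delta_z$ over the circle $|\xi|=r$ is $G_r(z)-J_r(z)$, where
\[
G_r(z)=2N\int_0^{r/\sqrt N}\sigma_N(B(z,t))\,\frac{dt}t,\qquad J_r(z)=2\sum_{p_z(\xi)=0}\log^+\frac r{|\xi|}\ \ge0 .
\]

Fubini's theorem gives $\int G_r\,dA\le\pi r^2$. More generally, let $\phi\ge0$ be upper semicontinuous with compact support, and let $\phi^\delta(w)=\sup_{|z-w|\le\delta}\phi(z)$. Then $\int\phi\,G_r\,dA\le\pi r^2\int\phi^\delta d\sigma_N$ as soon as $r/\sqrt N\le\delta$. The functions $\phi^\delta$ are upper semicontinuous with compact support, and they decrease to $\phi$. Letting $N\to\infty$ and then $\delta\downarrow0$, we get
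\begin{equation}\label{usc}
\limsup_{N\to\infty}\int\phi\,G_r\,dA\le\pi r^2\int\phi\,d\sigma .
\end{equation}

\subsection{The case of equality}

Let $P_z(\xi)=\pi f(z)|\xi|^2$ and $\psi(x)=e^{-x}-1+x$. The function $\psi$ is nonnegative and vanishes only at $0$. For a regular set $\Sigma$ and $R>0$, let $\kappa$ be the measure $f(z)^2e^{-P_z(\xi)}dA(z)\,dA(\xi)$ on $\Sigma\times\{|\xi|\le R\}$. Define
\[
{\cal E}_N(\Sigma,R)=\int\big[\psi(\Delta_z(\xi)-P_z(\xi))+J_{|\xi|}(z)\big]\,d\kappa\ \ge0 .
\]
Since $\kappa$ is rotation invariant in $\xi$, Jensen's formula gives
\begin{equation}\label{three}
{\cal E}_N(\Sigma,R)=\int e^{P-\Delta}\,d\kappa+\int G_{|\xi|}\,d\kappa-\int(1+P)\,d\kappa .
\end{equation}

The first term is the integral of $f(z)^2|K(z,z+\xi/\sqrt N)|^2$. Replace one factor $f(z)$ by $f(z+\xi/\sqrt N)$. The error tends to zero, because $f$ is bounded on $\Sigma$, $|K|\le1$, and translation is continuous in $L^1$. The resulting integral is at most the left side of (\ref{frame}). By isotropy, the first term has upper limit at most $1$.

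For the second term, apply (\ref{usc}) with $\phi=f^2e^{-\pi f|\xi|^2}1_\Sigma$. Then integrate in $\xi$, using Fatou's lemma for uniformly bounded functions. The upper limit is at most
\[
\int_\Sigma\int_\C\pi|\xi|^2f(z)^2e^{-\pi f(z)|\xi|^2}dA(\xi)\,d\sigma(z)=\sigma(\Sigma)\le1 .
\]

The last integral in (\ref{three}) does not depend on $N$. It equals
\[
\int_\Sigma\int_0^{\pi f(z)R^2}(1+x)e^{-x}\,dx\,d\nu(z),
\]
which tends to $2$ as $R\to\infty$ and $\Sigma$ increases with $\nu(\Sigma)\to1$.

Thus $\limsup_N{\cal E}_N(\Sigma,R)$ is arbitrarily small for large $\Sigma$ and $R$. But ${\cal E}_N$ is increasing in both arguments. Therefore
\begin{equation}\label{defect}
{\cal E}_N(\Sigma,R)\longrightarrow0\qquad\mbox{for every regular $\Sigma$ and every $R$.}
\end{equation}

\subsection{Convergence of the kernel}

Suppose that, along a subsequence, (\ref{local}) exceeds some $\delta>0$ on a set of $\nu$-measure greater than $\delta$. Choose a regular $\Sigma$ with $\nu(\Sigma)>1-\delta/4$. Since $\int G_{2R}\,dA\le4\pi R^2$, there is an $M$ with $\nu\{z\in\Sigma:G_{2R}(z)>M\}<\delta/4$ for all $N$.

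The density of $\kappa$ is bounded below. By (\ref{defect}) with radius $3R$, we can therefore choose points $z=z^{(N)}\in\Sigma$ at which (\ref{local}) exceeds $\delta$, at which $G_{2R}(z)\le M$, and for which
\begin{equation}\label{good}
\int_{|\xi|\le3R}\big[\psi(\Delta_z(\xi)-P_z(\xi))+J_{|\xi|}(z)\big]\,dA(\xi)\longrightarrow0 .
\end{equation}
Passing to a further subsequence, we may assume that $f(z^{(N)})\to f_0>0$.

A zero of $p_z$ in $|\xi|\le2R$ would give $J_r(z)\ge2\log(r/(2R))$ for $2R\le r\le3R$. By (\ref{good}), there is no such zero for large $N$. Hence
\[
F(\xi)=\frac{\|a(z)\|\,a(z+\xi/\sqrt N)}{p_z(\xi)}
\]
is holomorphic on $|\xi|\le2R$, and $\|F\|^2=e^{\Delta_z}$. On this disc $\Delta_z$ is subharmonic and nonnegative, and its boundary mean is at most $M$. The Poisson inequality gives $\Delta_z\le7M$ on $|\xi|\le3R/2$.

The functions $k_N(\zeta,\eta)=F(\bar\zeta)^HF(\eta)$ are thus holomorphic and uniformly bounded on the bidisc of radius $3R/2$. Let $k$ be a locally uniform limit of a subsequence. Since $k_N(\bar\xi,\xi)=e^{\Delta_z(\xi)}$, (\ref{good}) gives $k(\bar\xi,\xi)=e^{\pi f_0|\xi|^2}$. A holomorphic function on the bidisc is determined by its values on $\{\zeta=\bar\eta\}$, so $k(\zeta,\eta)=e^{\pi f_0\zeta\eta}$.

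Finally, $u(z+\xi/\sqrt N)$ equals $F(\xi)/\|F(\xi)\|$ up to a factor of modulus one. These factors cancel in a cyclic product, so
\[
\prod_{l=1}^nK(w_l,w_{l+1})=\prod_{l=1}^n\frac{k_N(\bar\xi_l,\xi_{l+1})}{k_N(\bar\xi_l,\xi_l)} .
\]
It follows that (\ref{local}) tends to zero at the points $z^{(N)}$. This is a contradiction. \hfill$\blacksquare$

\section{The proof of Theorem~\ref{thm:mixed}}\label{app:mixed}

\subsection{A moment bound}

Let ${\bf G}={\bf V}^H{\bf V}$. For a fixed Hermitian matrix ${\bf M}$ and a random column $u$, the Golden--Thompson inequality gives
\[
\E\Tr e^{{\bf M}+uu^H}\le\Tr\big[e^{\bf M}({\bf I}_N+(e-1){\bf S}_N/N)\big]\le\big(1+(e-1)\|{\bf S}_N\|/N\big)\Tr e^{\bf M}.
\]
Adding the columns one at a time, we find $\E\Tr e^{{\bf V}{\bf V}^H}\le CN$. Hence, for all integers $p\ge1$,
\begin{equation}\label{schatten}
\E\|{\bf G}\|_p^p\le C\,p!\,N .
\end{equation}

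\subsection{A localized matrix}

Fix a regular set $\Sigma$ and $R>0$. Take a square grid of side $R/\sqrt N$, shifted uniformly at random and independently of the nodes. Let $G'_{ij}=G_{ij}$ if $z_i$ and $z_j$ belong to $\Sigma$ and lie in the same square, and let $G'_{ij}=0$ otherwise. Then ${\bf G}'$ is a block diagonal compression of ${\bf G}$, so $\|{\bf G}'\|_p\le\|{\bf G}\|_p$.

Expand $\Tr({\bf D}_1{\bf G}'\cdots{\bf D}_n{\bf G}')$ as a sum over indices $j_1,\dots,j_n$, and group the terms by the partition $\rho$ that records which indices are equal. Let $m=|\rho|$. The products of diagonal entries belonging to $\rho$ sum to $L^m(D_\rho+o(1))$.

The graph $\Gamma_\rho$ is connected, so a term vanishes unless its $m$ nodes all lie in one square. Write these nodes as $w_i=z+\xi_i/\sqrt N$, with $\xi_1=0$, and let $f_\Sigma=f1_\Sigma$. The expected product of entries of ${\bf G}'$ is $N^{1-m}I_N(\rho)$, where
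\[
I_N(\rho)=\int\chi_R(\xi)\prod_{i\to j}K(w_i,w_j)\prod_{i=1}^mf_\Sigma(w_i)\ dA(z)\,dA(\xi_2)\cdots dA(\xi_m).
\]
The first product runs over the edges of $\Gamma_\rho$, and $\chi_R(\xi)$ is the probability that $\xi_1,\dots,\xi_m$ lie in one square of a random grid of side $R$. The function $\chi_R$ vanishes unless all $|\xi_i|\le2R$, and it increases to $1$ as $R\to\infty$.

By continuity of translation in $L^1$, each $f_\Sigma(w_i)$ may be replaced by $f_\Sigma(z)$, with an error that tends to zero. The product over the edges is a cyclic product. So Theorem~\ref{thm:local} and bounded convergence give
\[
I_N(\rho)\longrightarrow I(\rho;\Sigma,R)=\int_\Sigma f(z)^m\int\chi_R(\xi)\,e^{-\pi f(z)\xi^H\Lambda\xi}\,dA(\xi_2)\cdots dA(\xi_m)\,dA(z),
\]
where $\Lambda$ is the matrix in the matrix-tree theorem.

We have ${\rm Re}\,\xi^H\Lambda\xi=\frac12\sum_{i\to j}|\xi_i-\xi_j|^2$, which is positive definite on $\{\xi_1=0\}$. Without $\chi_R$, the inner integral is therefore an absolutely convergent complex Gaussian integral. By the matrix-tree theorem it equals $f(z)^{1-m}/\tau(\Gamma_\rho)$. After rescaling $\xi$ by $\sqrt{f(z)}$, dominated convergence gives
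\begin{equation}\label{Ilim}
I(\rho;\Sigma,R)\longrightarrow\frac1{\tau(\Gamma_\rho)}\qquad\mbox{as $R\to\infty$ and $\Sigma$ increases with $\nu(\Sigma)\to1$.}
\end{equation}
So (\ref{mixed}) holds for ${\bf G}'$ in this iterated limit.

\subsection{Removing the localization}

Every entry of ${\bf G}$ is either kept or deleted, so $\|{\bf G}-{\bf G}'\|_2^2=\|{\bf G}\|_2^2-\|{\bf G}'\|_2^2$. By (\ref{frame}) and isotropy, $N^{-1}\E\|{\bf G}\|_2^2\to c+c^2$. By the case $n=2$ of the preceding computation, $N^{-1}\E\|{\bf G}'\|_2^2$ has the same iterated limit. Hence $\limsup_NN^{-1}\E\|{\bf G}-{\bf G}'\|_2^2$ is arbitrarily small for large $\Sigma$ and $R$.

For $n\ge2$, replace ${\bf G}$ by ${\bf G}'$ in one factor at a time. By H\"older's inequality, the trace changes in total by at most $C_n\|{\bf G}-{\bf G}'\|_2\,\|{\bf G}\|_{2n-2}^{n-1}$. By the Cauchy--Schwarz inequality and (\ref{schatten}), the expectation of this, divided by $N$, has arbitrarily small upper limit. This proves (\ref{mixed}) for $n\ge2$. The case $n=1$ is immediate, since $G_{jj}=1$. \hfill$\blacksquare$

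\section{The proof of Proposition~\ref{prop:formal}}\label{app:formal}

We have
\[
\Tr{\bf B}_N^n=\sum_{j_1,\dots,j_n}\prod_{k=1}^n(b_{j_k}^Ha_{j_{k+1}})\,G_{j_kj_{k+1}} .
\]
Writing the inner products in coordinates expresses this as a sum of $q^n$ traces of the form in Theorem~\ref{thm:mixed}. Consequently
\[
M_n=\sum_{\rho\in{\cal P}(n)}\frac{c^{|\rho|}\,w(\Gamma_\rho)}{\tau(\Gamma_\rho)},\qquad w(\Gamma)=\E\prod_{i,j}(\tilde b_i^H\tilde a_j)^{n_{ij}} .
\]

A partition with $m$ blocks corresponds to $m!$ words of length $n$ that use every letter of $\{1,\dots,m\}$. Fix a connected balanced graph $\Gamma$ on these letters, with $n$ edges. A word with cyclic transition counts $(n_{ij})$ is obtained by choosing an Euler circuit, choosing its first edge, and forgetting the labels of parallel edges. By the BEST theorem, the number of such words is
\[
n\,\tau(\Gamma)\,\frac{\prod_i(e_i-1)!}{\prod_{i,j}n_{ij}!}.
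\]
The factor $\tau(\Gamma)$ cancels. Hence
\[
\sum_{n\ge1}\frac{M_n}nt^n=\sum_{m\ge1}\frac1{m!}\sum_{\Gamma\ {\rm connected}}\Omega(\Gamma),\qquad \Omega(\Gamma)=c^m\,t^{\sum_i e_i}\,w(\Gamma)\,\frac{\prod_i(e_i-1)!}{\prod_{i,j}n_{ij}!},
\]
where $\Gamma$ is balanced on $\{1,\dots,m\}$ and all $e_i\ge1$. The weight $\Omega$ is multiplicative over connected components. By the exponential formula, the left side of (\ref{formal}) therefore equals
\begin{equation}\label{all}
1+\sum_{m\ge1}\frac1{m!}\sum_\Gamma \Omega(\Gamma),
\end{equation}
where $\Gamma$ is no longer required to be connected.

For the right side, note that the points $y_i=e^{-T_i}$ form a Poisson process on $(0,1)$ with intensity $c\,dy/y$. Let ${\bf Y}_\epsilon$ be the part of ${\bf Y}$ coming from the finitely many points $y_i>\epsilon$. Then
\[
\det({\bf I}_q-t{\bf Y}_\epsilon)=\det({\bf I}-{\bf C}),\qquad C_{ij}=t\,\tilde b_i^H\tilde a_j\,y_j .
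\]
Apply (\ref{macmahon}), and group the terms according to the set of indices with $e_i\ge1$. For a Poisson process, the expected sum over $m$-point subsets is $1/m!$ times the $m$-fold integral against the intensity. A vertex of degree $e_i$ therefore contributes
\[
e_i!\int_\epsilon^1y^{e_i}\,\frac{c\,dy}y=c\,(e_i-1)!\,(1-\epsilon^{e_i}).
\]
As $\epsilon\to0$ we obtain (\ref{all}), coefficient by coefficient.

Each coefficient of $\det({\bf I}_q-t{\bf Y}_\epsilon)^{-1}$ is a polynomial in the entries of ${\bf Y}_\epsilon$. Also $\|{\bf Y}_\epsilon\|\le C\sum_iy_i$, and this sum has finite exponential moments. So the expected coefficients converge to those for ${\bf Y}$. \hfill$\blacksquare$

\section{The proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Bounded vectors}

Assume first that the $h_j$ are uniformly bounded. Proposition~\ref{prop:formal} with $a_j=b_j=h_j$ shows that the moments of $\E\mu_N$ converge to numbers $M_n$. Since ${\bf H}_N\le C\,{\bf I}_q\otimes{\bf V}{\bf V}^H$, (\ref{schatten}) gives $M_n\le C^nn!$. Hence $\E\mu_N$ converges weakly to the unique measure $\mu$ with mass $q$ and these moments.

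Changing one node changes ${\bf H}_N$ by a matrix of rank at most two. It therefore changes $\mu_N([0,\lambda])$ by at most $2/N$. McDiarmid's inequality and the Borel--Cantelli lemma give $\mu_N\to\mu$ almost surely. The first moments of $\mu_N$ are bounded, so also
\[
\int\log(1+s\lambda)\,d\mu_N\to\int\log(1+s\lambda)\,d\mu\qquad\mbox{almost surely.}
\]

For $s>0$, both sides of (\ref{master}) are Laplace transforms of nonnegative random variables. The left side belongs to an infinitely divisible variable $Z_1$, a generalized gamma convolution, whose cumulants are $(n-1)!\,M_n$. The right side belongs to $Z_2=\eta^H{\bf X}\eta$, where $\eta$ is an independent standard complex Gaussian vector in $\C^q$.

Now $\E Z_1^n/n!$ and $\E Z_2^n/n!$ are the coefficients of $t^n$ on the two sides of (\ref{formal}). So $Z_1$ and $Z_2$ have the same moments. Moreover
\[
\E Z_2^n\le\E\|\eta\|^{2n}\,\E\|{\bf X}\|^n\le C^n(n!)^2 .
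\]
By Carleman's criterion $Z_1$ and $Z_2$ have the same law. This proves (\ref{master}) for $s>0$.

\subsection{The general case}

The expected number of $i$ with $\|\tilde h_i\|^2>e^{T_i/2}$ is $2c\,\E\log^+\|h\|^2<\infty$. So the series defining ${\bf X}$ converges almost surely.

Let $b$ tend to infinity through values with $\mathbb P(\|h\|=b)=0$. Replace by zero every vector of norm greater than $b$, and denote the resulting objects by ${\bf H}_N^b$, $\mu^b$ and ${\bf X}^b$. The matrix ${\bf H}_N-{\bf H}_N^b$ is nonnegative, and its rank is at most $N(c\,\mathbb P(\|h\|>b)+o(1))$. It follows that the $\mu^b$ increase stochastically, that their distribution functions converge uniformly to that of a measure $\mu$ of mass $q$, and that $\mu_N\to\mu$ almost surely. Since ${\bf X}^b$ increases to ${\bf X}$, monotone convergence gives (\ref{master}) for $s>0$.

The right side of (\ref{master}) is positive for $s>0$, so $\mu$ has a finite logarithmic moment. Both sides are then analytic off $(-\infty,0]$, and the identity extends. Its logarithmic derivative determines the Stieltjes transform of $\mu$, which gives uniqueness.

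Adding the removed columns one at a time shows that
\[
0\le\log\det({\bf I}+s{\bf H}_N)-\log\det({\bf I}+s{\bf H}_N^b)\le\sum_{\|h_j\|>b}\log(1+s\|h_j\|^2).
\]
By (\ref{logmom}), the upper limit of the right side divided by $N$ tends to zero as $b\to\infty$. This proves (\ref{cap}) almost surely. The same inequality with $b=0$ bounds the left side of (\ref{cap}) by a constant, which gives convergence in mean. \hfill$\blacksquare$

\section{The proofs of Corollary~\ref{cor:scalar} and Theorem~\ref{thm:prod}}\label{app:prod}

\emph{Proof of Corollary~\ref{cor:scalar}.} For ${\rm Re}\,\theta\ge0$, Campbell's formula gives
\begin{equation}\label{campbell}
\log\E e^{-\theta X}=-c\int_0^1\big(1-\E e^{-\theta yd}\big)\frac{dy}y .
\end{equation}
So for ${\rm Im}\,\zeta>0$, the function in (\ref{BGI}) is $\E(\zeta-X)^{-1}$. By (\ref{master}) with $s=-1/\zeta$, it equals $\exp(-\int\log(\zeta-\lambda)\,d\mu(\lambda))$. Taking the argument and the logarithmic derivative proves the first assertion.

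This representation also shows that translating $\mu$ by $\sigma^2$ translates $\hat\mu$ by $\sigma^2$. Differentiating (\ref{campbell}) now gives (\ref{R}). A sum of two independent matrices is again of the same form, with the two sets of columns joined, so ${\cal R}$ is additive. For the deconvolution, $\sigma^2$ is the limit of ${\cal R}_{\mu'}(\theta)/\theta$ as $\theta\to\infty$, and $c$ is the limit of ${\cal R}_{\mu'}(\theta)-\sigma^2\theta$. Then (\ref{R}) gives the Laplace transform of $d$.

Finally, by (\ref{campbell}) the classical cumulants of $X$ are $d_k/k$. This is the first recursion in (\ref{rec}), with $x_n=\E X^n$. The second follows by differentiating $\sum_nx_nt^n=\exp(\sum_nm_nt^n/n)$. \hfill$\blacksquare$

\emph{Proof of Theorem~\ref{thm:prod}.} Assume first that the powers are bounded. Apply Proposition~\ref{prop:formal} with $q=2$ to all the nodes of ${\bf V}_1$ and ${\bf V}_2$ together. For a column of ${\bf V}_1$ with power $d$, take $a=(d,0)^T$ and $b=(0,1)^T$. For a column of ${\bf V}_2$, take $a=(0,d)^T$ and $b=(1,0)^T$. Then
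\[
{\bf B}_N=\begin{pmatrix}0&{\bf H}^{(1)}\\ {\bf H}^{(2)}&0\end{pmatrix},\qquad{\bf Y}=\begin{pmatrix}0&X_1\\ X_2&0\end{pmatrix}.
\]
Here $X_1$ and $X_2$ are independent, because the two types of points form independent Poisson processes.

The odd traces of ${\bf B}_N$ vanish, and $\Tr{\bf B}_N^{2n}=2\Tr({\bf H}^{(1)}{\bf H}^{(2)})^n$. So the limits $m_n=\lim\E\tr_N({\bf H}^{(1)}{\bf H}^{(2)})^n$ exist, and (\ref{formal}) becomes
\begin{equation}\label{prodformal}
\exp\Big(\sum_{n\ge1}\frac{m_n}nt^n\Big)=\sum_{n\ge0}\E(X_1X_2)^n\,t^n .
\end{equation}

The eigenvalues of the product are nonnegative. H\"older's inequality and (\ref{schatten}) give $m_n\le C^n(2n)!$. By Carleman's criterion, the mean eigenvalue distribution converges to a measure $\mu$ with moments $m_n$.

The product has the same eigenvalues as $({\bf H}^{(2)})^{1/2}{\bf H}^{(1)}({\bf H}^{(2)})^{1/2}$, and the same holds with the indices exchanged. Hence changing one node changes each eigenvalue count by at most two. Almost sure convergence follows as in Appendix~\ref{app:main}.

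Differentiating (\ref{MK}) at $s=0+$ and using (\ref{prodformal}), we see that $\hat\mu$ has the moments of $X_1X_2$. These are at most $C^n(n!)^2$, so $\hat\mu$ is the law of $X_1X_2$.

For unbounded powers, truncate as in Appendix~\ref{app:main}. The eigenvalues of the product increase with each factor, and each removed column changes an eigenvalue count by at most one. So the limit exists, and (\ref{MK}) passes to it by monotone convergence. \hfill$\blacksquare$

\section{The proof of Theorem~\ref{thm:sinr}}\label{app:sinr}

Fix $x>0$ and $\epsilon>0$. Add $\lfloor\epsilon N\rfloor$ further columns, one at a time, with independent nodes and with vector $\sqrt{x/s}\,h_0$. Let ${\bf Q}_l$ be the value of $({\bf I}+s{\bf H})^{-1}$ after $l$ additions. Let $g_{N,l}$ be the quadratic form of ${\bf Q}_l$ at $h_0\otimes u(z_0)$, and put
\[
\delta_l=\E\log(1+xg_{N,l}).
\]
By the matrix determinant lemma, addition number $l+1$ increases the expected log determinant by $\delta_l$.

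The matrix ${\bf Q}_0-{\bf Q}_l$ is nonnegative, with rank at most $l$ and norm at most $1$. Therefore
\[
0\le\delta_0-\delta_l\le\frac xN\,\E\Tr\big[(h_0h_0^H\otimes{\bf S}_N)({\bf Q}_0-{\bf Q}_l)\big]\le x\|h_0\|^2\|{\bf S}_N\|\,\frac lN\le C\epsilon .
\]

The additions replace ${\bf X}$ by ${\bf X}+(x/s)Y_\epsilon h_0h_0^H$. Here $Y_\epsilon=\sum_ie^{-T_i'}$, for an independent Poisson process $(T_i')$ of rate $\epsilon$. Put $U=\det({\bf I}_q+s{\bf X})^{-1}$ and $W=h_0^H({\bf I}_q+s{\bf X})^{-1}h_0$. Applying (\ref{cap}) before and after the additions gives
\begin{equation}\label{diff}
\limsup_{N\to\infty}\Big|\,\delta_0+\frac1\epsilon\log\frac{\E\big[U\,(1+xWY_\epsilon)^{-1}\big]}{\E U}\Big|\le C\epsilon .
\end{equation}

Uniformly for $t$ in a bounded subset of $[0,\infty)$,
\[
\E\,\frac1{1+tY_\epsilon}=\int_0^\infty e^{-\theta-\epsilon\Ein(t\theta)}\,d\theta=1-\epsilon\log(1+t)+O(\epsilon^2).
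\]
Since $0\le W\le\|h_0\|^2$, we may insert this in (\ref{diff}) and let $\epsilon\to0$. We obtain
\[
\E\log(1+xg_N)\longrightarrow\frac{\E[U\log(1+xW)]}{\E U}\qquad\mbox{for every }x>0 .
\]
A probability law on $[0,\|h_0\|^2]$ is determined by the integrals of $\log(1+xg)$, because expansion in $x$ gives its moments. Every subsequential limit of the law of $g_N$ is therefore the law in (\ref{tilt}). \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{RD} \O.~Ryan and M.~Debbah, ``Asymptotic behaviour of random Vandermonde matrices with entries on the unit circle,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{RD2} \O.~Ryan and M.~Debbah, ``Convolution operations arising from Vandermonde matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{TW} G.~H. Tucci and P.~A. Whiting, ``Eigenvalue results for large scale random Vandermonde matrices with unit complex entries,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
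\bibitem{TW2} G.~H. Tucci and P.~A. Whiting, ``Asymptotic behavior of the maximum and minimum singular value of random Vandermonde matrices,'' \emph{J. Theoret. Probab.}, vol.~27, 2014.
\bibitem{AB} C.~Aubel and H.~B\"olcskei, ``Vandermonde matrices with nodes in the unit disk and the large sieve,'' arXiv:1701.02538.
\bibitem{Weg} F.~Wegner, ``Exact density of states for lowest Landau level in white noise potential. Superfield representation for interacting systems,'' \emph{Z. Phys. B}, vol.~51, 1983.
\bibitem{BGI} E.~Br\'ezin, D.~J. Gross, and C.~Itzykson, ``Density of states in the presence of a strong magnetic field and random impurities,'' \emph{Nucl. Phys. B}, vol.~235, 1984.
\bibitem{Tyler} D.~E. Tyler, ``A distribution-free $M$-estimator of multivariate scatter,'' \emph{Ann. Statist.}, vol.~15, 1987.
\bibitem{Forster} J.~Forster, ``A linear lower bound on the unbounded error probabilistic communication complexity,'' \emph{J. Comput. System Sci.}, vol.~65, 2002.
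\bibitem{Don} S.~K. Donaldson, ``Some numerical results in complex differential geometry,'' \emph{Pure Appl. Math. Q.}, vol.~5, 2009.
\bibitem{Stan} R.~P. Stanley, \emph{Enumerative Combinatorics}, vol.~2. Cambridge Univ. Press, 1999.
\bibitem{Mac} P.~A. MacMahon, \emph{Combinatory Analysis}, vol.~1. Cambridge Univ. Press, 1915.
\bibitem{CR} D.~M. Cifarelli and E.~Regazzini, ``Distribution functions of means of a Dirichlet process,'' \emph{Ann. Statist.}, vol.~18, 1990.
\bibitem{Kerov} S.~Kerov, ``Interlacing measures,'' \emph{Amer. Math. Soc. Transl. Ser.~2}, vol.~181, 1998.
\bibitem{KP} A.~Klein and J.~F. Perez, ``On the density of states for random potentials in the presence of a uniform magnetic field,'' \emph{Nucl. Phys. B}, vol.~251, 1985.
\bibitem{MP} N.~Macris and J.~V. Pul\'e, ``Density of states of random Schr\"odinger operators with a uniform magnetic field,'' \emph{Lett. Math. Phys.}, vol.~24, 1992.
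\bibitem{SR} T.~V. Shahbazyan and M.~E. Raikh, ``Exact shape of the lowest Landau level in a double-layer system and a superlattice with uncorrelated disorder,'' arXiv:cond-mat/9608066.
\bibitem{spin} ``Exact shape of the lowest Landau level in a spin-1/2 system with uncorrelated disorders,'' arXiv:cond-mat/9610153.
\bibitem{MePo} P.~Mergny and M.~Potters, ``Rank one HCIZ at high temperature: interpolating between classical and free convolutions,'' arXiv:2101.01810.
\bibitem{BCG} F.~Benaych-Georges, C.~Cuenca, and V.~Gorin, ``Matrix addition and the Dunkl transform at high temperature,'' \emph{Comm. Math. Phys.}, vol.~394, 2022.
\bibitem{Keller} J.~Keller, ``Ricci iterations on K\"ahler classes,'' \emph{J. Inst. Math. Jussieu}, vol.~8, 2009.
\bibitem{BBGZ} R.~J. Berman, S.~Boucksom, V.~Guedj, and A.~Zeriahi, ``A variational approach to complex Monge--Amp\`ere equations,'' \emph{Publ. Math. IH\'ES}, vol.~117, 2013.
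\bibitem{Berman} R.~J. Berman, ``Determinantal point processes and fermions on complex manifolds: bulk universality,'' arXiv:0811.3341.
\bibitem{TH} D.~N.~C. Tse and S.~V. Hanly, ``Linear multiuser receivers: effective interference, effective bandwidth and user capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.
\bibitem{NJZ} A.~Narayan, J.~D. Jakeman, and T.~Zhou, ``A Christoffel function weighted least squares algorithm for collocation approximations,'' arXiv:1412.4305.
\end{thebibliography}

\end{document}
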